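\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\begin{center}
{\Large\bf Non-Projectable Ho\v{r}ava-Lifshitz Gravity without
Scalar Graviton and without Fine Tuning}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct non-projectable Ho\v{r}ava-Lifshitz gravity in which the
absence of the scalar graviton requires no relation among the coupling
constants. The theory has two additional constraints, and power
counting allows their multipliers to appear only linearly. We perform
the nonlinear canonical analysis of the most general action of this
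kind. For every dynamical exponent $z\geq3$ we find two local degrees
of freedom on an open dense set of couplings. We then study radiative
corrections. For even $z\geq24$ we show, to all orders of perturbation
theory, that one local two-loop counterterm removes all ultraviolet
divergences. It amounts to a change of the potential and a shift of
the multipliers, so that neither the constraints nor the kinetic term
are renormalized. The same holds for the projectable theory with one
constraint and even $z\geq16$.
\end{abstract}

\section{Introduction}
Ho\v{r}ava-Lifshitz (HL) gravity \cite{Horava} improves the
ultraviolet behavior of gravity by means of the scaling
\begin{equation}
t\rightarrow b^z t \ , \quad \bx\rightarrow b\,\bx \ , \quad z\geq3 \ .
\end{equation}
Its fields are the spatial metric $g_{ij}$, the shift $N^i$ and the
lapse $N$. The lapse is a function of time in the projectable version,
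and a function of time and space in the non-projectable version
\cite{BPS}. The gauge group consists of foliation preserving
diffeomorphisms, and for this reason both versions propagate a scalar
graviton in addition to the two tensor modes.

One way to remove the scalar is to add a constraint. In the
projectable theory a multiplier $A$ that fixes the scalar curvature $R$
of $g_{ij}$ is sufficient \cite{HMT,daSilva,Kluson}. The
non-projectable analogue was proposed in \cite{Zhu}. However, Mukohyama
et al.\ \cite{MNSW} showed that it is free from the scalar only if the
couplings of $Aa_ia^i$ and $A\nabla_ia^i$ vanish, where
$a_i=\nabla_i\ln N$, and that both operators are marginal for every $z$.
Chaichian, Kluso\v{n} and Oksanen \cite{CKO} added a second multiplier
$\Lambda$, coupled to the trace of the extrinsic curvature. They found
two degrees of freedom for special values of the couplings of
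$\Lambda^2$ and $\Lambda a_ia^i$, and they left open whether such values
survive quantum corrections. The scalar is also absent when the
parameter $\lambda$ of the kinetic term equals $1/3$ \cite{BRS,BR}. It
was argued there that the constraints protect this value, although no
symmetry of the full action forbids a change of $\lambda$. Outside HL
gravity, four auxiliary constraints are known to leave two degrees of
freedom without further conditions \cite{Yao,SDK}. In that construction
the linearity in the multipliers is assumed and does not follow from
power counting.

On the quantum side, the projectable theory with the scalar graviton is
renormalizable \cite{Barv1,Barv2}. In the non-projectable theory some
propagators do not decay with frequency, and they can produce spatially
non-local divergences. A proof of renormalizability based on the
cancellation of such divergences was presented in \cite{BBD}. The later
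analysis \cite{Blas} regards the problem as open, since it is not known
whether renormalization preserves the measure of the second class
constraints. We know of no all-order result for a version of HL gravity
without the scalar graviton.

In this paper we give a non-projectable theory in which the scalar is
absent without tuning. We use two multipliers of scaling dimension
larger than $z$. Each of them then imposes a constraint for any values
of the couplings. Both constraints depend on the lapse, but there is
only one lapse, so that one condition on the metric always remains. We
find two degrees of freedom whenever four inequalities, given in
(\ref{generic}), hold. The same constraints also remove the propagator
of the lapse. This allows us to go beyond power counting, which suggests
super-renormalizability for $z>3$ \cite{Visser}. For sufficiently large
even $z$ we show that the theory is renormalizable to all orders and
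that the constraints receive no counterterms.

The paper is organized as follows. Section~\ref{second} defines the
action and section~\ref{third} contains its Hamiltonian analysis.
Radiative corrections are studied in section~\ref{fourth}, and the
projectable theory in section~\ref{fifth}. Section~\ref{sixth}
summarizes the results and their limits.

\section{Non-projectable HL gravity with two linear
multipliers}\label{second}
We write $n=\ln N$ and consider the action
\begin{equation}\label{S}
S=\frac{1}{\kappa^2}\int dt\,d^3\bx\left[N\sqrt{g}\left(K_{ij}
\mG^{ijkl}K_{kl}-\mV(g,a_i)\right)+A^1\Phi_1+A^2\Phi_2\right] \ ,
\end{equation}
where $K_{ij}=(\partial_tg_{ij}-\nabla_iN_j-\nabla_jN_i)/2N$. The De
Witt metric and its inverse are
\begin{eqnarray}
\mG^{ijkl}&=&\frac12(g^{ik}g^{jl}+g^{il}g^{jk})-\lambda g^{ij}g^{kl}
\ , \nonumber\\
\mG_{ijkl}&=&\frac12(g_{ik}g_{jl}+g_{il}g_{jk})
-\frac{\lambda}{3\lambda-1}g_{ij}g_{kl} \ .
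\end{eqnarray}
The potential $\mV$ contains all scalars with at most $2z$ spatial
derivatives that can be built from $R_{ij}$, $a_i$ and $\nabla_i$. We
impose spatial parity and time reversal throughout.

The multipliers $A^I$, $I=1,2$, transform in the same way as
$N\sqrt g$. We take the spatial slices to be closed and require
\begin{equation}\label{mean}
\int d^3\bx\,A^I=0 \ .
\end{equation}
This can be implemented locally by writing $A^I=\partial_iV^{Ii}$. The
constraints then say that $\Phi_I$ are constant in space, so that they
do not restrict the homogeneous expansion. A similar device is used in
\cite{SDK}.

The scaling dimensions are
\begin{equation}
[\partial_i]=1 \ , \quad [\partial_t]=z \ , \quad [g_{ij}]=[n]=0 \ ,
\quad [N^i]=z-1 \ , \quad [A^I]=2z-s_I \ ,
\end{equation}
with $s_1=2$ and $s_2=s$. We consider two cases,
\begin{equation}
s=2 \ , \ z\geq3 \qquad \mbox{and} \qquad s=4 \ , \ z\geq5 \ .
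\end{equation}
The function $\Phi_I$ is the most general scalar with at most $s_I$
spatial derivatives. Explicitly,
\begin{equation}\label{Phi1}
\Phi_1=\mu_1n+c_1R+e_1\nabla_ia^i+\eta_1a_ia^i \ .
\end{equation}
For $s=2$ the function $\Phi_2$ has the same form, with couplings
$\mu_2,c_2,e_2,\eta_2$. For $s=4$ it is
\begin{eqnarray}\label{Phi2}
\Phi_2&=&\mu_2n+c_2'R+e_2'\nabla_ia^i+\eta_2a_ia^i \nonumber\\
&+&c_2\nabla^2R+e_2\nabla^2\nabla_ia^i+\sigma R_{ij}R^{ij}+\dots \ ,
\end{eqnarray}
where the dots denote the other four-derivative scalars. Each of these
is at least quadratic in $R_{ij}$ and $a_i$, and has a factor $R$ or a
factor containing $a_i$. The terms $\mu_In$ have to be included, since a
reparametrization of time shifts $n$ by a function of $t$, which drops
out of (\ref{S}) by (\ref{mean}).

Let us check that (\ref{S}) contains every invariant operator of
dimension at most $2z$. In both cases $z>s$. A product of two
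multipliers therefore has dimension at least $4z-2s>2z$, and a
multiplier accompanied by a time derivative has dimension at least
$3z-s>2z$. Terms with one time derivative are odd under time reversal.
Terms with two time derivatives already have dimension $2z$ and reduce
to $K_{ij}K^{ij}$ and $K^2$. Finally, $n$ without derivatives can only
multiply an expression whose spatial integral vanishes, and after
integration by parts this leaves $A^In$. Hence no operator has been
omitted. In contrast, the field $\Lambda$ of \cite{CKO} has dimension
$z$, so that $\Lambda^2$ is marginal.

The only conditions that we impose on the couplings are
\begin{equation}\label{generic}
\lambda\neq\frac13 \ , \quad \lambda\neq1 \ , \quad e_2\neq0 \ , \quad
\Delta\equiv c_1e_2-c_2e_1\neq0 \ .
\end{equation}
They define an open dense set.

For later use we linearize the constraints on flat space,
\begin{equation}\label{lin}
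\delta\Phi_I=C_I(k^2)\,\delta R+E_I(k^2)\,\delta n \ , \qquad
W\equiv C_1E_2-C_2E_1 \ .
\end{equation}
Here $C_1=c_1$ and $E_1=\mu_1-e_1k^2$, and for $s=4$ we have
$C_2=c_2'-c_2k^2$ and $E_2=\mu_2-e_2'k^2+e_2k^4$. In both cases the
polynomials $E_2$ and $W$ have the leading terms $e_2(-k^2)^{s/2}$ and
$\Delta(-k^2)^{s/2}$.

\section{Hamiltonian formalism}\label{third}
In this section we set $\kappa=1$. The momentum conjugate to the metric
is $\pi^{ij}=\sqrt g\,\mG^{ijkl}K_{kl}$, and the Hamiltonian is
\begin{eqnarray}
H&=&\Pi_0+\int d^3\bx\,(N^i\mH_i-A^I\Phi_I) \ , \nonumber\\
\Pi_0&=&\int d^3\bx\,N\left(\frac{1}{\sqrt g}\pi^{ij}\mG_{ijkl}\pi^{kl}
+\sqrt g\,\mV\right) \ .
\end{eqnarray}
The momenta $\pi_i$, $p_n$, $p_I$ conjugate to $N^i$, $n$, $A^I$ are
primary constraints. We extend $\mH_i$ by the usual terms proportional
to $p_n$ and $p_I$, so that it generates spatial diffeomorphisms of all
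variables. Then $\pi_i$ and $\mH_i$ are first class, and we can omit the
shift from the consistency conditions below.

Because of (\ref{mean}), $p_I$ and $\Phi_I$ are understood as functions
modulo constants. We write the variation of $\Phi_I$ on an arbitrary
configuration as
\begin{equation}
\delta\Phi_I=\mL_I\,\delta g+\mE_I\,\delta n \ .
\end{equation}
Since $\mE_I1=\mu_I$, the operator $\mE_I$ acts on functions modulo
constants. Its adjoint $\mE_I^\dagger$ acts on densities with zero
integral.

The preservation of $p_I$ and $p_n$ gives the secondary constraints
\begin{equation}
\Phi_I\approx0 \ , \qquad
\mC\equiv\frac{\delta\Pi_0}{\delta n}-\mE_I^\dagger A^I\approx0 \ .
\end{equation}
Following \cite{DJ,CKO} we separate the global constraints
$\Pi_N=\int d^3\bx\,p_n$ and $\int d^3\bx\,\mC=\Pi_0$. The last equality
follows from (\ref{mean}) and from the homogeneity of $\Pi_0$ in $N$.
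The local parts are
\begin{equation}
\tilde p_n=p_n-\frac{\sqrt g}{\int d^3\bx\sqrt g}\,\Pi_N \ , \qquad
\tilde\mC=\mC-\frac{\sqrt g}{\int d^3\bx\sqrt g}\,\Pi_0 \ .
\end{equation}

\subsection{Generic case: $\lambda\neq\frac13,1$, $e_2\neq0$,
$\Delta\neq0$}\label{gen}
The operator $\mE_2$ has the principal symbol $e_2(-k^2)^{s/2}$, with
$k^2=g^{ij}k_ik_j$, and so it is elliptic. We define
\begin{equation}\label{LD}
\mL=\mL_1-\mE_1\mE_2^{-1}\mL_2 \ , \qquad
\mD=\mL\,\frac{N}{\sqrt g}\,\mG\,\mL^\dagger \ ,
\end{equation}
where $\mG$ stands for $\mG_{ijkl}$. If $\mE_2$ has a kernel, we use its
generalized inverse in (\ref{LD}). The principal symbol of $\delta R$ is
$t^{ij}\delta g_{ij}$, with $t^{ij}=k^2g^{ij}-k^ik^j$. From (\ref{Phi1})
and (\ref{Phi2}) the principal symbol of $\mL$ is then
$(c_1-e_1c_2/e_2)\,t^{ij}$. Using $t^{ij}t_{ij}=2k^4$ and
$g_{ij}t^{ij}=2k^2$ we obtain the principal symbol of $\mD$,
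\begin{equation}\label{symb}
\frac{N}{\sqrt g}\,\frac{\Delta^2}{e_2^2}\,
\frac{2(\lambda-1)}{3\lambda-1}\,k^4 \ .
\end{equation}
By (\ref{generic}), $\mD$ is elliptic on every configuration. Thus
$\mE_2$ and $\mD$ have finite-dimensional kernels and cokernels. We call
a configuration $(g_{ij},N)$ regular if both operators are invertible.
This condition involves neither $\pi^{ij}$ nor the potential.

We now complete the Dirac procedure on regular configurations. We have
$\partial_tg=2N\mG\pi/\sqrt g$. The preservation of $\Phi_2$ fixes the
Lagrange multiplier of $\tilde p_n$, since it gives
$\partial_tn=-\mE_2^{-1}\mL_2\partial_tg$ modulo constants. The
preservation of $\Phi_1$ then gives a new constraint,
\begin{equation}
\Psi\equiv\mL\left(\frac{N}{\sqrt g}\,\mG\pi\right)\approx0 \ .
\end{equation}
The fields $A^I$ enter $\partial_t\Psi$ only through the term
$\mL_I^\dagger A^I$ of $\partial_t\pi$. We solve $\tilde\mC\approx0$ for
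$A^2$, after which this term becomes $\mL^\dagger A^1$ plus an expression
independent of $A^I$. Hence the preservation of $\Psi$ gives
\begin{equation}
\Theta\equiv\mD A^1+\Theta_0(g,\pi,n)\approx0 \ .
\end{equation}
The derivative of $(\tilde\mC,\Theta)$ with respect to $(A^1,A^2)$ is
\begin{equation}\label{X}
\begin{pmatrix}-\mE_1^\dagger&-\mE_2^\dagger\\ \mD&0\end{pmatrix} \ ,
\end{equation}
which is invertible. Therefore the preservation of $\tilde\mC$ and
$\Theta$ fixes the Lagrange multipliers of $p_I$, and the procedure
ends.

To classify the constraints we put
$\hat\Phi=\Phi_1-\mE_1\mE_2^{-1}\Phi_2$ and arrange them in four pairs,
\begin{equation}\label{eight}
(p_1,p_2) \ , \quad (\tilde p_n,\hat\Phi) \ , \quad (\Phi_2,\Psi) \ ,
\quad (\tilde\mC,\Theta) \ .
\end{equation}
The first three pairs do not contain $A^I$, so they commute with the
first pair. The brackets within the second pair vanish weakly, because
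$\hat\Phi$ contains no momenta and $\delta\hat\Phi\approx\mL\,\delta g$.
The matrix of Poisson brackets is thus weakly equal to
\begin{equation}\label{matrix}
\begin{pmatrix}0&0&0&Z_1\\0&0&Z_2&*\\0&-Z_2^\dagger&*&*\\
-Z_1^\dagger&*&*&*\end{pmatrix} \ , \qquad
Z_2=\begin{pmatrix}-\mE_2^\dagger&*\\0&\mD\end{pmatrix} \ ,
\end{equation}
where $-Z_1$ is the adjoint of (\ref{X}). This matrix is invertible, and
the eight constraints (\ref{eight}) are second class. The global
constraints obey $\{\Pi_N,\Pi_0\}=-\Pi_0$. They become first class after
the usual addition of second class constraints, and they generate the
reparametrizations of time.

The variables $g_{ij},n,A^I$ and their momenta give 18 functions. The
constraints (\ref{eight}) remove 8 of them, and $\mH_i$ together with
gauge fixing remove 6. Four functions remain, which is two degrees of
freedom. On a configuration that is not regular, ellipticity implies
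that the above inversions fail only on a finite-dimensional space of
modes, which cannot carry a local degree of freedom.

It remains to show that regular solutions of the constraints exist. On a
flat torus with $N=1$ we find from (\ref{lin})
\begin{equation}
\mE_2=E_2(k^2) \ , \qquad
\mD=\frac{2(\lambda-1)}{3\lambda-1}\,\frac{k^4W(k^2)^2}{E_2(k^2)^2} \ .
\end{equation}
The torus is regular unless a nonzero eigenvalue $k^2$ is a root of
$E_2$ or $W$. For given couplings and shape this excludes at most
countably many sizes. Now let $g_{ij}=e^{2u}\hat g_{ij}$, where
$\hat g_{ij}$ is close to a regular flat metric. Consider the map
$(u,n)\mapsto(\Phi_1,\Phi_2)$ between Sobolev spaces
$H^p\times H^p\rightarrow H^{p-2}\times H^{p-s}$ with large $p$. We hold
the constant parts of $u$ and $n$ fixed and take the values modulo
constants. On the flat metric $\delta R=4k^2u$, so the derivative of this
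map has the determinant $4k^2W(k^2)$ and is an isomorphism. By the
implicit function theorem, every nearby conformal class and volume
determine a locally unique solution, up to the normalization of $N$.
These solutions are regular, since invertibility is an open condition.

In summary, the scalar graviton is absent for all couplings that obey
(\ref{generic}) and for any potential. The constraints fix the lapse and
the local conformal factor. What remains is the conformal geometry and
the total volume, as in the conformal reduction of General Relativity
\cite{York}.

\subsection{The case $s=4$, $z\geq5$}
Here we verify that the lapse depends on position. Take
$\hat g_{ij}=\delta_{ij}+h_{ij}$, with
$h_{11}=-h_{22}=\varepsilon\cos qx^3$ and other components zero. At
first order in $\varepsilon$ we have $u=n=R=0$ and $R_{ij}=q^2h_{ij}/2$.
At second order the terms denoted by dots in (\ref{Phi2}) do not
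contribute, and the modes with wave number $2q$ obey
\begin{equation}
C_1R+E_1n=0 \ , \qquad
C_2R+E_2n=-\frac{\sigma\varepsilon^2q^4}{4}\cos2qx^3 \ .
\end{equation}
Up to a constant, the solution is
\begin{equation}\label{lapse}
n=-\frac{c_1\sigma\,\varepsilon^2q^4}{4W(4q^2)}\cos2qx^3
+O(\varepsilon^3) \ .
\end{equation}
Hence for $c_1\sigma\neq0$ the theory is non-projectable also on its
solutions.

\subsection{The case $s=2$, $z\geq3$}\label{z3}
For $s=2$ both constraints hold when $n$ and $R$ are constant. By the
uniqueness found above, the lapse is then homogeneous near the flat
torus. An inhomogeneous lapse can still be obtained without tuning,
also for $z=3$, by means of one auxiliary tensor.

We add a symmetric tensor $\chi_{ij}$ with $[\chi]=3/4$, and a term
$B^{ij}\Phi_{ij}$ with a multiplier of dimension $[B]=2z-11/4>z$. The
argument of section~\ref{second} again excludes products of multipliers.
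It also excludes time derivatives of $\chi_{ij}$, because $[\chi]>0$.
The potential now depends on $\chi_{ij}$. The functions $\Phi_I$ acquire
the terms $\chi^i_{\,i}$, $(\chi^i_{\,i})^2$ and $\chi_{ij}\chi^{ij}$,
but no derivatives of $\chi_{ij}$. The new constraint is the general
symmetric tensor of dimension at most $11/4$,
\begin{equation}
\Phi_{ij}=-\nabla^2\chi_{ij}+m_\chi^2\chi_{ij}-\zeta R_{ij}+\dots \ .
\end{equation}

Its second order part in $\chi_{ij}$ is elliptic for generic couplings,
since it is elliptic for the displayed term. The linearization of
$(\Phi_2,\Phi_{ij})$ in $(n,\chi_{ij})$ has a block triangular principal
symbol, and so it is elliptic too. For the same reason the principal
symbol of $\mL$ is unchanged. Subsection~\ref{gen} therefore applies with
the replacements $n\rightarrow(n,\chi_{ij})$,
$\Phi_2\rightarrow(\Phi_2,\Phi_{ij})$ and
$A^2\rightarrow(A^2,B^{ij})$. The 24 new canonical variables come with 24
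new second class constraints. A generic flat torus is again regular for
generic mass terms of $\chi_{ij}$.

For the wave of the previous subsection we get
$\chi_{ij}=\zeta R_{ij}/(q^2+m_\chi^2)$ at first order. The second order
lapse depends linearly on the coupling of $\chi_{ij}\chi^{ij}$ in
$\Phi_2$. When the terms linear in $\chi^i_{\,i}$ are absent from
$\Phi_I$, the coefficient is given by (\ref{lapse}) with
$\sigma\rightarrow\zeta^2/(q^2+m_\chi^2)^2$. Being a rational function of
the couplings, it is then nonzero generically. Thus already for $z=3$
there is a theory with two degrees of freedom and an inhomogeneous lapse
on an open dense set of couplings.

\section{Radiative corrections}\label{fourth}
We return to the action (\ref{S}), without the tensor $\chi_{ij}$.
Power counting alone does not show that the divergences are local, since
the constraints produce instantaneous interactions. In this section we
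assume (\ref{generic}) and
\begin{equation}\label{zlarge}
z \ \mbox{even} \ , \qquad z>4s+6 \ ,
\end{equation}
that is, $z\geq24$ for $s=4$ and $z\geq16$ for $s=2$. We also assume that
the tensor modes have the dispersion relation
$\omega_g^2(k)=\nu k^{2z}+\dots$ with $\nu>0$.

\subsection{Feynman rules}
We work in Euclidean time on $\mathbb{R}^3$, with
$g_{ij}=\delta_{ij}+h_{ij}$. We impose the gauge $\partial_jh_{ij}=0$
with a multiplier $b^i$ and ghosts $c^i,\bar c^i$. Let $x$ denote the
field $n$ and the components of $h_{ij}$ that are not transverse and
traceless (TT). Let $y=(A^1,A^2,b^i)$, and let $v$ denote the shift. Up
to the factor $\kappa^{-2}$ the quadratic Lagrangian is
\begin{equation}
\frac14h^{TT}(\omega^2+\omega_g^2)h^{TT}+i\,yMx+\frac12xPx+vQx
+\frac12vUv \ .
\end{equation}
Here $P=O(\omega^2)+O(k^{2z})$ and $Q=O(\omega k)$. The matrix
$U_{ij}=k^2\delta_{ij}+(1-2\lambda)k_ik_j$ is invertible because
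$\lambda\neq1$. The square matrix $M$ consists of the linearized
constraints (\ref{lin}) and the gauge condition, and does not depend on
$\omega$. Its rows have degrees $2$, $s$ and $1$ in $k$, and its leading
part is invertible because $\Delta\neq0$. The propagators are
\begin{eqnarray}\label{prop}
&&\langle h^{TT}h^{TT}\rangle=\frac{2\,\Pi^{TT}}{\omega^2+\omega_g^2}
\ , \quad \langle xx\rangle=\langle xv\rangle=0 \ , \quad
\langle vv\rangle=U^{-1} \ , \nonumber\\
&&\langle xy\rangle=-iM^{-1} \ , \quad
\langle vy\rangle=iU^{-1}QM^{-1} \ , \nonumber\\
&&\langle yy\rangle=(M^\dagger)^{-1}(P-Q^\dagger U^{-1}Q)M^{-1} \ ,
\end{eqnarray}
where $\Pi^{TT}$ is the TT projector. The ghost propagator is
independent of $\omega$ and of order $k^{-2}$. All denominators are
products of $k^2$, $W(k^2)$ and $\omega^2+\omega_g^2$. Every line except
the TT line is polynomial in $\omega$, and we call such lines
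instantaneous.

To separate the ultraviolet problem from the infrared one, we multiply
all propagators by a smooth function $f(k^2)$ that vanishes for $|k|<m$
and equals one for $|k|>2m$. We take $m>0$ larger than any real zero of
$W$ or $\omega_g^2$. The counterterm will not depend on $f$. Tadpole
lines vanish because $f(0)=0$.

We use split dimensional regularization \cite{LW}, with $D$ time
dimensions and $d$ space dimensions. The shift and $K_{ij}$ then carry a
time index, and invariance under time dependent spatial diffeomorphisms
is preserved. We take $D\rightarrow1$ first and $d\rightarrow3$
afterwards. A closed loop of instantaneous lines is the integral of a
polynomial in $\omega$ and vanishes. This disposes of ghost loops and of
the measure of the second class constraints, which is local in time. For
sigma models in quantum mechanics this prescription is known to give a
covariant canonical quantization \cite{KC,BCN}.

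On the support of $f$, each factor in a denominator is comparable with a
power of $|k|$ or of $|\omega|+|k|^z$. Ordering these quantities for all
lines divides the domain of integration into sectors. In each sector the
integrand is a product of powers of the ratios of successive scales and
a smooth function. Each scale $\rho\rightarrow\infty$ defines a
\emph{region}, which is a pair of subgraphs $\gamma'\subset\gamma$. The
lines of $\gamma$ have $|\omega|+|k|^z\sim\rho^z$, and the lines of
$\gamma'$ have $|k|\sim\rho$. By conservation of frequency and momentum
neither subgraph has a bridge. We denote their loop numbers by $L$ and
$L'$. The regions with $\gamma'\neq\gamma$ are the possible source of
non-local divergences.

We rely on the standard results on convergence and subtraction
\cite{Weinberg,BM} (for weighted degrees see \cite{AH,Barv1}), in the
following form. A pole can arise only from a region with connected
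$\gamma$ whose expansion in powers of $\rho$, including the measure, has
a term of degree zero with a nonvanishing integral. If $\gamma'=\gamma$
and the smaller regions have no poles, the pole is simple and polynomial
in the external momenta and frequencies of $\gamma$. It is then removed
from all larger graphs by the corresponding counterterm.

\subsection{The case $L\geq3$}\label{three}
We write the dimension of each field as $[\varphi]=zw-r$, with
\begin{equation}\label{weights}
\begin{array}{c|ccccc}
 & h_{ij},\,n & N^i & A^I & b^i,\,\bar c^i & c^i\\ \hline
w&0&1&2&2&0\\
r&0&1&s_I&1&1
\end{array}
\end{equation}
By (\ref{prop}), a line with ends $(w,r)$ and $(w',r')$ has degree in
$\rho$ at most
\begin{equation}\label{line}
z(w+w'-2) \ \ \mbox{in} \ \gamma\setminus\gamma' \ , \qquad
z(w+w'-2)-r-r' \ \ \mbox{in} \ \gamma' \ .
\end{equation}
This is where both constraints are needed. If the lapse were determined
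by the Hamiltonian constraint, $\langle nn\rangle$ would contain the
instantaneous term $k^{-2z}$, which violates the first bound.

A vertex has at most $2-\sum w$ time derivatives and total dimension at
most $2z$, where the sum is over its legs. Its degree is therefore at
most
\begin{equation}\label{vertex}
z\Bigl(2-\sum w\Bigr) \ \ \mbox{if it is not in} \ \gamma' \ , \qquad
z\Bigl(2-\sum w\Bigr)+\sum r \ \ \mbox{if it is in} \ \gamma' \ .
\end{equation}
The measure has degree $zL+3L'$. For connected $\gamma$ the number of
lines minus the number of vertices is $L-1$. Adding all contributions we
obtain
\begin{equation}\label{deg}
\deg\leq z(2-L)+3L'+\sum_{\rm soft}r-\sum_{\rm ext}(zw-\theta r) \ .
\end{equation}
The first sum is over the ends of lines of $\gamma\setminus\gamma'$ that
are attached to vertices of $\gamma'$. The second is over the external
legs of $\gamma$, with $\theta=1$ for a leg attached to $\gamma'$ and
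$\theta=0$ otherwise. For Green functions without ghosts every term of
the second sum is non-negative.

The first sum can be bounded independently of the number of external
legs. Every vertex of $\gamma$ has valence at least two in $\gamma$, and
the valences in excess of two add up to $2(L-1)$. A vertex of $\gamma'$
already has two ends in $\gamma'$. Hence the first sum has at most
$2(L-1)$ terms, each at most $s$. Moreover, $L'\leq L-1$ when
$\gamma'\neq\gamma$. We conclude that
\begin{eqnarray}\label{bounds}
\deg&\leq&z(2-L)+3L \qquad\qquad\qquad\ \mbox{for} \ \gamma'=\gamma \ ,
\nonumber\\
\deg&\leq&z(2-L)+(2s+3)(L-1) \quad\, \mbox{for} \ \gamma'\neq\gamma \ .
\end{eqnarray}
For $L\geq3$ we have $L\leq3(L-2)$ and $L-1\leq2(L-2)$. The two bounds
are then at most $(L-2)(9-z)$ and $(L-2)(4s+6-z)$, and both are negative
by (\ref{zlarge}). Thus no region with three or more loops produces a
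pole. In particular, the three-loop interplay of frequency and momentum
divergences that is troublesome in Coulomb gauge QCD \cite{AT} does not
occur.

\subsection{The case $L\leq2$}\label{two}
There are four possibilities.

\emph{(i) $L'=1$ and $L=1$ or $2$.} There is one large momentum $k$.
Each term of the expansion is a monomial in $k$ and in the large
frequencies, divided by powers of $k^2$, $\omega_l^2$ and
$\omega_l^2+\nu k^{2z}$. Since $z$ is even, the frequencies and the
denominators have even degree, whereas the degree $zL+3$ of the measure
is odd. A term of total degree zero is therefore odd in $k$, and its
integral vanishes.

\emph{(ii) $L=1$ and $L'=0$.} A term of degree zero has degree $-1$ in
$\omega$. It is odd, and its integral vanishes.

\emph{(iii) $L=2$ and $L'=0$.} By (\ref{deg}) the degree is at most
$-z\sum_{\rm ext}w$. So only the leading term matters, and only when all
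external legs have $w=0$. The instantaneous lines of $\gamma$ form trees,
since otherwise the graph vanishes. We contract each tree to a vertex.
By (\ref{line}) and (\ref{vertex}) every resulting vertex is a
polynomial of degree at most two in the frequencies. No external leg
carries a time index, so its leading part is a combination of scalar
products $\omega_a\cdot\omega_b$.

What remains is a two-loop graph of TT lines. A vertex of valence two
gives $\omega_a^2$ and cancels one adjacent propagator. If the graph is
a figure eight, it factorizes into one-loop integrals. Otherwise it
consists of three chains joining two cubic vertices, with
$\omega_1+\omega_2+\omega_3=0$. Using
$2\omega_1\cdot\omega_2=\omega_3^2-\omega_1^2-\omega_2^2$ and its
permutations, the leading term becomes a combination of
\begin{equation}
\frac{\omega_a^2\,\omega_b^2}{\omega_1^2\,\omega_2^2\,\omega_3^2} \ ,
\qquad a,b=1,2,3 \ .
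\end{equation}
Replacing every $\omega_l^2$ by $\omega_l^2+1$ changes only terms of
negative degree. At least one denominator cancels, and the other two
frequencies can be taken as independent variables. The integral again
factorizes into one-loop integrals, which have no pole at $D=1$ by (ii).
This is the mechanism that makes the quantum mechanical sigma model
finite \cite{KC,BCN}.

\emph{(iv) $L=L'=2$.} Now $\gamma'=\gamma$, and (\ref{deg}) gives
\begin{equation}\label{six}
\deg\leq6-\sum_{\rm ext}[\varphi] \ .
\end{equation}
All smaller regions are free from poles, so there is at most a simple
pole at $d=3$ with a local residue. It does not depend on $f$, because
all lines have large momentum. The fields $N^i$, $A^I$, $b^i$ and the
time derivative have dimension greater than six. Hence the residue is a
local functional $\mP_0[g,n]$ with at most six spatial derivatives and
no time derivatives.

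We add the counterterm that cancels this pole. Its vertices satisfy
(\ref{vertex}) with a margin of at least $2z-6$. A region that contains
one of them therefore has degree at most $9-z$ for $L=1$, and at most
$2s+9-2z$ for $L=2$. Both are negative, as is the degree for $L\geq3$.
So the counterterm generates no new poles. Two different subgraphs of
type (iv) that share a vertex form a connected subgraph with $L\geq3$,
which has negative degree. Only disjoint subgraphs of type (iv) then
have to be subtracted simultaneously, and these subtractions are
produced by multiple insertions of the counterterm. Thus it makes the
Green functions finite to all orders.

\subsection{Form of the counterterm}
Our gauge is not covariant, and we still have to relate $\mP_0$ to the
action (\ref{S}). We use the extended BRST symmetry of the background
field method \cite{KZ,Barv2}. We replace the gauge condition by
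$\bar g^{jk}\bar\nabla_kg_{ij}=0$, with an external metric
$\bar g_{ij}$, and let the BRST variation of $\bar g_{ij}$ be an
anticommuting external field $\Omega_{ij}$. We also introduce sources
$J_\varphi$ for the BRST variations of
$\varphi=h_{ij},n,N^i,A^I,c^i$.

We assign $(w,r)=(0,0)$ to $\bar g_{ij}-\delta_{ij}$ and $\Omega_{ij}$,
and $(2-w_\varphi,-r_\varphi)$ to $J_\varphi$. All new vertices obey
(\ref{vertex}), so subsection~\ref{two} applies without change. The
effective action $\Gamma$ is finite at one loop, and at two loops it has
a simple pole with a local residue $\mP$ restricted by (\ref{six}). By
conservation of ghost number, each external ghost $c^i$, of dimension
$-1$, is accompanied by an antighost or a source. The sources $J_I$ of
$A^I$ have dimension $s_I\geq2$. The antighost and all other sources have
dimension greater than $z$. It follows that $\mP$ depends only on
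$g_{ij},n,\bar g_{ij},\Omega_{ij},c^i$ and $J_I$.

The Slavnov-Taylor identity is
\begin{equation}\label{ST}
\int\left(\frac{\delta\Gamma}{\delta\varphi}
\frac{\delta\Gamma}{\delta J_\varphi}
+b^i\frac{\delta\Gamma}{\delta\bar c^i}
+\Omega_{ij}\frac{\delta\Gamma}{\delta\bar g_{ij}}\right)=\mathcal{B}
\ ,
\end{equation}
where $\mathcal{B}$ is caused by the infrared cutoff \cite{Ellwanger}.
The product of the kinetic operator and the cut off propagator is $f$
instead of $1$. Hence $\mathcal{B}$ consists of graphs in which one line
of a loop is replaced by $1-f$. This line joins a leg $J_\varphi$ to a
leg $\varphi$, so it is instantaneous and obeys the first bound in
(\ref{line}). Its momentum is bounded, so the graph has no region of type
(iv) at two loops. By (i)--(iii), $\mathcal{B}$ has no pole through two
loops.

We take the two-loop residue of (\ref{ST}), set $c^i=J_\varphi=0$, and
keep the part linear in $\Omega_{ij}$. The BRST variations of the fields
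$\varphi$ vanish at $c^i=0$. The only sources in $\mP$ are $J_I$, and
the derivative of the classical action with respect to $A^I$ is
proportional to $\Phi_I$. We obtain
\begin{equation}\label{Nielsen}
\int\Omega_{ij}\frac{\delta\mP_0[\bar g;g,n]}{\delta\bar g_{ij}}
=\int\Phi_I\,Y^I(\Omega) \ ,
\end{equation}
where $Y^I\propto\delta\mP/\delta J_I$ is local and linear in
$\Omega_{ij}$. Integrating (\ref{Nielsen}) along
$\bar g_{ij}=\delta_{ij}+\tau h_{ij}$, $0\leq\tau\leq1$, order by order
in the fields, gives
\begin{equation}
\mP_0[\delta;g,n]=\mP_{\rm inv}[g,n]+\int\Phi_I\,\hat Y^I(h,n) \ ,
\qquad \mP_{\rm inv}[g,n]\equiv\mP_0[g;g,n] \ ,
\end{equation}
with local $\hat Y^I$.

The gauge fixed action is invariant under spatial diffeomorphisms that
act on all fields including $\bar g_{ij}$. At $D=1$ it is also invariant
under a constant shift of $n$ combined with a rescaling of time, up to a
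term linear in $A^I$ that does not enter loops. Both symmetries act
affinely. The cutoff breaks them only by graphs with a line $1-f$, so
they hold for the residue. Therefore $\mP_{\rm inv}$ is invariant under
spatial diffeomorphisms and homogeneous of degree one in $N$. By Euler's
identity
\begin{equation}
\mP_{\rm inv}=\int N\frac{\delta\mP_{\rm inv}}{\delta N}
\equiv\kappa^2\int N\sqrt g\;\mV_6(g,a_i) \ .
\end{equation}
The functional derivative is a local scalar density that is unchanged by
a constant rescaling of $N$. So $\mV_6$ is a scalar with at most six
derivatives, of the type already present in $\mV$.

In summary, under the condition (\ref{zlarge}) all ultraviolet
divergences are removed by
\begin{equation}\label{ren}
\mV\rightarrow\mV-\frac{\kappa^4}{d-3}\,\mV_6 \ , \qquad
A^I\rightarrow A^I+\frac{i\kappa^2}{d-3}\,\hat Y^I(h,n) \ ,
\end{equation}
in the Euclidean action. The second replacement is a shift of Lagrange
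multipliers and does not change the constraints they impose. The
constants $\kappa$, $\lambda$ and all couplings in $\Phi_I$ receive no
counterterms. The operators $\mE_2$ and $\mD$ do not involve the
potential, so the constraint structure of section~\ref{third} is
preserved. The determinant of (\ref{matrix}), which defines the measure
of the second class constraints, is preserved for the same reason.

\section{Projectable HL gravity with one constraint}\label{fifth}
For $N=N(t)$ we keep only the multiplier $A^1$, with $\Phi_1=c_1R$ and
$c_1\neq0$. Apart from the treatment of the homogeneous mode of $A^1$,
this is the theory of \cite{Kluson}, or the $U(1)$ theory of
\cite{HMT,daSilva} in the gauge where the Newtonian prepotential
vanishes. It is known to have two degrees of freedom. In our notation
$\mL=\mL_1$, and (\ref{symb}) holds with $\Delta/e_2$ replaced by $c_1$.

The analysis of section~\ref{fourth} applies with $N=1$, after $n$ is
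removed from $x$ and $A^2$ from $y$. The matrix $M$ is still square and
invertible, and the largest value of $r$ is two. The bounds
(\ref{bounds}) therefore hold with $s=2$.

Only the last step has to be changed. The functional $\mP_{\rm inv}$ now
depends on $g_{ij}$ alone. By invariance under dilatations, its part
$\mP_j$ with $j$ derivatives is homogeneous in $g_{ij}$ of degree
$(3-j)/2$. Since $j$ is even, this degree is not zero, and
\begin{equation}
\mP_j=\frac{2}{3-j}\int g_{ik}\frac{\delta\mP_j}{\delta g_{ik}}
\end{equation}
is the integral of a covariant density. Hence for $\lambda\neq1/3,1$,
$\nu>0$ and even $z\geq16$ the projectable theory is renormalized by
(\ref{ren}) as well. For these $z$ this establishes the stability of the
constraint that was expected in \cite{CKO}.

\section{Conclusion}\label{sixth}
We have constructed non-projectable HL gravity with two additional
constraints whose action contains all operators allowed by symmetry and
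power counting. The scalar graviton is absent on an open dense set of
couplings, whereas in \cite{MNSW,CKO,BRS} its absence requires
equalities among marginal couplings. The lapse is inhomogeneous for
$z\geq5$, and for every $z\geq3$ if an auxiliary tensor is included. For
even $z\geq24$, or $z\geq16$ when $s=2$, we have shown that the theory
(\ref{S}) is renormalizable to all orders. One two-loop counterterm is
sufficient, and it leaves the kinetic term and the constraints
unchanged.

Several questions remain open. For smaller or odd $z$, and for the model
with the auxiliary tensor, we have shown closure only by power counting.
In particular, we have not decided whether the special points of
\cite{CKO} are stable at $z=3$. Our all-order result concerns ultraviolet
divergences in dimensional regularization at a fixed infrared cutoff. We
have not studied the removal of this cutoff, or the finite part of the
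effective action, which can contain terms quadratic in the multipliers
and could give rise to composite states at low energy. Finally, the
lapse is determined here by the spatial geometry, while the energy
density sources the multipliers. The Newtonian potential must therefore
come from the coupling of matter to the multipliers, as in the $U(1)$
theory \cite{LMWZ}. Whether this can be done in agreement with
observations and with renormalizability requires a separate analysis.

\end{document}
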